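# Quantum machine learning with coherent glow: optimal regret for episodic tasks and decision games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider reinforcement learning agents that pass quantum-encoded percepts through a controllable memory and act on a measurement outcome. Clausen and Briegel equipped such agents with a gradient rule with glow and tested it numerically. We show that this rule can settle on a wrong action. We replace it with a rule that provably competes with the best memory setting in every decision game and every episodic task of fixed length. For $T$ cycles of a game with $d$-dimensional percept states and $A$ actions, the regret is at most $\sqrt{8dAT}$, which is optimal up to a constant. The rule also applies when each percept is a single copy of an unknown state, because the state left behind by the action measurement can serve as an eligibility trace. If these traces are kept coherently for $n$ cycles of a static game, the optimal regret for fixed $A$ and large $T$ is $\sqrt{d^3T/\min(\sqrt n,d)}$, up to a factor of order $\sqrt{\ln T}$. We apply the results to invasion games and grid worlds.

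## I. Introduction

### A. Motivation

An agent that learns from experience pays for its information with the mistakes it makes while gathering it. A quantum agent faces a further difficulty. The measurement that selects an action also disturbs the percept from which the agent is supposed to learn.

Clausen and Briegel [1] introduced an agent whose memory is a quantum channel and whose policy is given by the Born rule. Its controls follow a discounted sum of gradients, modelled on the glow mechanism of projective simulation (PS) [2]. Their simulations show that it learns small invasion games and a grid world. They observe that the memory has quadratically more parameters than a classical table, and they leave general speed limits of the learning process open. Convergence has since been proved for a version of classical PS [3]. Quantum policies are now commonly trained by policy gradients [4], for which a recent analysis guarantees convergence to stationary points [5].

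The present work gives an update rule with a global, finite-time guarantee, together with lower bounds that hold for all agents.

### B. Learning speed as regret

We measure learning speed by the *regret*: the reward lost over $T$ episodes relative to the best fixed setting of the memory. Two resources determine it.

The first is knowledge of the encoding. An *informed* agent knows the density matrices of the percepts it has received, as in the simulations of [1]. A *blind* agent receives one copy of each percept state and no description of it.

The second is the *glow time* $n$, the number of episodes over which the agent can preserve quantum information.

For episodes of $H$ cycles with percepts of dimension $d$, put $D=d^H$. For fixed $H$ and a fixed number of actions, we obtain the following rates.

| Agent | Environment | Optimal regret |
|---|---|---|
| informed | arbitrary | $\sqrt{DT}$ |
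| blind, $n=1$ | arbitrary or static | $\sqrt{D^3T}$ |
| blind, $1\le n\le D^2$ | static | $\sqrt{D^3T/\sqrt n}$ |
| blind, $n\ge D^2$ | static | $\sqrt{D^2T}$ |

The first row is tight up to a constant. The others are tight up to a factor $O(\sqrt{\ln T})$ for $T\ge4^HD^5$. The upper bounds are stated in Sec. III and the lower bounds in Sec. VI. Their proofs are in the appendices.

## II. The agent and its environment

An episode consists of $H\ge1$ cycles, and a decision game is the case $H=1$. In each cycle the agent receives a state on $\mathbb C^d$ and selects one of $A$ actions. We assume $d,A,T\ge2$ and write $D=d^H$ and $N=A^H$. We scale the total reward of an episode to $[0,1]$ and call its complement $\ell$ the loss.

Before each episode the environment fixes a hidden table. It assigns a percept state to every incomplete action string, and a loss $\ell(a)$ to every complete string $a=(a_1,\dots,a_H)$. Let $\rho_a$ be the tensor product of the $H$ percept states met along $a$. The table may be random and may depend on earlier episodes, so stochastic and non-Markovian environments are included. The environment is *static* if the tables are independent and identically distributed. The agent sees only the loss of the string it plays.

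Any device that processes the percepts in sequence is described by operators $M_a\ge0$ on $(\mathbb C^d)^{\otimes H}$ that obey the causality conditions [6]

$$\sum_{a_h}M_{a_1\dots a_h}=M_{a_1\dots a_{h-1}}\otimes I,\qquad M_\emptyset=1. \tag{1}$$

Here $M_{a_1\dots a_h}$ acts on the first $h$ percepts. We call $M=(M_a)$ a policy and denote the compact convex set of policies by $\mathcal P$. For $H=1$ it consists of all positive operator valued measures (POVMs) with $A$ outcomes.

Put $L_a=\ell(a)\rho_a$ and $\langle G,M\rangle=\sum_a\operatorname{Tr}G_aM_a$. The action probabilities and the expected loss are

$$p(a)=\operatorname{Tr}M_a\rho_a,\qquad \sum_ap(a)\ell(a)=\langle L,M\rangle. \tag{2}$$

If $\ell_t$ is the loss incurred in episode $t$, the regret is

$$R_T=\max_{U\in\mathcal P}\ \mathbb E\sum_{t=1}^T\bigl(\ell_t-\langle L_t,U\rangle\bigr). \tag{3}$$

Our agent uses only positive definite policies and realises them as follows. Let $K=\sqrt M$ for every complete or incomplete string. In cycle $h$ it applies the isometry

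$$\sum_{a_h}K_{a_1\dots a_h}\bigl(K_{a_1\dots a_{h-1}}^{-1}\otimes I\bigr)\otimes|a_h\rangle \tag{4}$$

to the percept systems received so far, and measures the last factor. Equation (1) ensures that (4) is an isometry. The Kraus operators telescope, so the episode leaves the percept systems in the state

$$\sigma_a=K_a\rho_aK_a/p(a). \tag{5}$$

We call this state the *quantum trace* of the episode. For $H=1$, Eq. (4) is the composite memory of Fig. 2(c) in [1], where the percept system is not read out.

An agent has glow time $n$ if its episodes are divided in advance into consecutive blocks of length at most $n$, and only classical data pass from one block to the next. Within a block, any quantum processing is allowed. Our agent is assumed to control its memory fully and to know its own settings and $T$.

Throughout, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert–Schmidt norms.

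## III. Update rule in policy space

### A. The update

We use one of the two strictly convex potentials

$$\Phi_{1/2}(M)=-2\sum_a\operatorname{Tr}\sqrt{M_a},\qquad \Phi_1(M)=-\sum_a\ln\det M_a. \tag{6}$$

The gradient of $\Phi_q$ has components $-M_a^{-q}$. The associated divergence is

$$\Delta(U,M)=\Phi_q(U)-\Phi_q(M)-\langle\nabla\Phi_q(M),U-M\rangle\ge0.$$

The agent starts from $M^{(1)}_a=I/N$. Given an estimate $\hat L$ of the loss operators and a learning rate $\alpha$, it performs the mirror descent step

$$M'=\operatorname*{argmin}_{U\in\mathcal P}\bigl\{\alpha\langle\hat L,U\rangle+\Delta(U,M)\bigr\}. \tag{7}$$

For $H=1$ this reads

$$(M_a')^{-q}=M_a^{-q}+\alpha\hat L_a+\Lambda, \tag{8}$$

where the Hermitian matrix $\Lambda$ is fixed by $\sum_aM_a'=I$.

### B. Estimates from the quantum trace

*(i) Informed agent.* After playing $a$ and incurring the loss $\ell$, the agent sets

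$$\hat L_a=\ell\rho_a/p(a), \tag{9}$$

with all other components zero. Then $\mathbb E\hat L=L$.

*(ii) Blind agent.* Neither $\rho_a$ nor $p(a)$ is now available. However, (5) shows that their ratio equals $K_a^{-1}\sigma_aK_a^{-1}$, which is a known linear function of the quantum trace. The collapse of the state has already carried out the division by $p(a)$.

The agent therefore measures the quantum trace with the uniform POVM $\{D|v\rangle\langle v|\,dv\}$. The identity

$$\int|v\rangle\langle v|\,\langle v|X|v\rangle\,dv=\frac{X+I\operatorname{Tr}X}{D(D+1)} \tag{10}$$

shows that $(D+1)|v\rangle\langle v|-I$ has mean $\sigma_a$. The agent sets

$$\hat L_a=\ell\,K_a^{-1}\bigl[(D+1)|v\rangle\langle v|-I\bigr]K_a^{-1}, \tag{11}$$

with all other components zero. Again $\mathbb E\hat L=L$. This measurement follows the action, so it costs no reward and needs no second copy of the percept.

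*(iii) Blind agent with coherent glow.* The agent holds $M$ fixed for $n$ episodes. After each of them it keeps the quantum trace with probability $\ell$ and labels it by the string played. Suppose that $m_a$ traces carry the label $a$ at the end of the block. They are measured jointly with the unbiased state estimator of [7], which is recalled in App. B. From its output $\hat\sigma_a$ the agent forms

$$\hat L_a=m_aK_a^{-1}\hat\sigma_aK_a^{-1}, \tag{12}$$

with $\hat L_a=0$ if $m_a=0$. It then performs one update (7).

### C. Guarantees

**Theorem 1.** *In every environment, the informed agent (9) with $q=1/2$ and $\alpha=\sqrt{2D/T}$ satisfies*

$$R_T\le\sqrt{8DNT}. \tag{13}$$

For a decision game this is the order of the optimal regret of a classical table with $d$ percepts and $A$ actions. The additional parameters of the quantum memory thus cost at most a constant factor, even for a continuum of non-orthogonal percept states.

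**Theorem 2.** *Let $q=1$, with the learning rates given in App. B.*

*(a) In every environment, the blind agent (11) satisfies*

$$R_T\le2D\sqrt{N(D+1)T\ln T}+1. \tag{14}$$

*(b) In every static environment, the blind agent (12) satisfies*

$$R_T\le2\sqrt{NDv_nT\ln T}+4nND\ln T+n+1, \tag{15}$$

*where $v_n=1+2D+2D^2\min\bigl(1,\sqrt{N/n}\bigr)$.*

## IV. Relation to existing methods

### A. Gradient glow

For a decision game without relaxation, the rule of [1] updates the controls $\boldsymbol h$ after a reward $r$ according to

$$\boldsymbol h'=\boldsymbol h+\alpha r\,\nabla p(a). \tag{16}$$

For one percept and rewards $r_a$, the mean step is $\frac\alpha2\nabla\sum_ar_ap(a)^2$. This is not the gradient of the expected reward, and the difference can prevent learning.

Take a qubit prepared in $|0\rangle$ and rotated by $e^{-ih\sigma_y}$, with $p(1)=\sin^2h$ and $p(2)=\cos^2h$. Let $r_1>r_2>0$, $0<2\alpha r_2<1$ and $0<h_0<\pi/2$. As long as action 2 is selected, $h_{t+1}=h_t-\alpha r_2\sin2h_t$. Concavity of the sine on $[0,\pi]$ gives

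$$0<h_{t+1}\le\bigl(1-\alpha r_2h_0^{-1}\sin2h_0\bigr)h_t.$$

Hence $\sum_t\sin^2h_t<\infty$. With probability $\prod_t\cos^2h_t>0$, the better action is therefore never tried, and the regret grows linearly in $T$. This is consistent with the invasion games simulated in [1], where wrong moves receive negative rewards. Theorems 1 and 2 need no such allocation of rewards.

### B. Bandit problems and online learning

The update (7) and its telescoping analysis are standard. The square-root potential was used for classical bandits in [8] and for matrices in [9]. Barrier potentials with estimates adapted to their local geometry go back to [10]. The log-determinant is used for bandit principal component analysis in [11], where the learner chooses a vector and receives no percept. What is specific here is the estimate built from the quantum trace, and the use of the bound (A4) for Born-rule policies.

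General-purpose methods give weaker results for our problem. Treating $\mathcal P$ as the action set of a linear bandit [12] gives regret of order $ND^2\sqrt T$, up to logarithms. For an informed agent, the algorithm Exp4 [13] on a net of policies gives $ND\sqrt T$, again up to logarithms.

Bansal *et al.* [14] treat online learning of measurements and strategies with convex Lipschitz losses that are revealed in full. For two-outcome measurements they obtain $O(d\sqrt{T\ln d})$. For the linear losses considered here, Theorem 1 gives $4\sqrt{dT}$ from the loss of the played action alone.

### C. Quantum learning and tomography

In quantum bandits [15], the learner selects an observable or a state, and the measurement outcome is the reward. In our scheme the outcome is the action. Lumbreras *et al.* [16] prove regret $\tilde O(\sqrt T)$, polynomial in the episode length, for a classical agent probing a hidden quantum memory under an identifiability assumption. We make no such assumption and determine the dependence on dimension, but our environment has no quantum memory. Neither result contains the other.

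Supervised learning of measurements has been studied for known inputs [17], where a complexity linear in $d$ also appears, and for unknown inputs [18]. Das and Magner [19] separate entangled from single-copy rules in the latter setting. In these works the training states need not also be used for acting.

The factor $\min(\sqrt n,D)$ is known from tomography with joint measurements on $n$ copies [7,20,21]. We use the estimator of [7], and our information bound in App. C adapts the arguments of [20,21]. The standard strategy of tomography followed by exploitation guarantees only regret of order $T^{2/3}$. Reading out the quantum trace removes the need for a separate exploration phase.

## V. Examples

### A. Invasion game

In an invasion game a wrong move has loss 1, and some policy never errs. For such games the potential $\Phi_1$ gives a logarithmic bound, as its classical counterpart does for small losses [22]. Appendix B shows that the expected total number of wrong moves in $T$ cycles is at most

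$$2Ad\ln T+2\quad\text{(informed)},\qquad 4Ad^2(d+1)\ln T+2\quad\text{(blind)}. \tag{17}$$

The neverending-color game of [1] has a symbol qubit, a color qubit and two moves. The informed agent makes at most $16\ln T+2$ mistakes on average, even if the colors are chosen adversarially.

### B. Grid world

Theorems 1 and 2 apply directly to a grid world with a time limit $H$, but their constants are exponential in $H$. The Markov property removes this dependence if training episodes may start from random cells, an option also used in [1].

Let there be $S$ cells. Transitions and non-negative losses depend only on the current cell and action, and the losses of any $H$ cycles sum to at most 1. At each visit, cell $x$ emits a fresh random state supported on a subspace $\mathcal H_x\subset\mathbb C^d$. These subspaces are mutually orthogonal but need not be known. For shortest paths, the goal is absorbing and every cycle outside it costs $1/H$.

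Following the reduction of [23], we learn one POVM for each cycle, in the order $h=H,\dots,1$. In stage $h$ the agent plays $T$ episodes that start at cycle $h$ in a uniformly random cell. It treats the first decision as a decision game whose loss is that of the whole episode. The later decisions use the POVMs already learned. At the end of the stage it stores the average of its $T$ policies.

Let $V_h(x)$ be the expected remaining loss of the resulting policy, and $V_h^*(x)$ the optimal value. Let $\bar R$ be the bound (13) or (14), evaluated with $D=d$ and $N=A$. Then

$$\mathbb E\max_x\bigl[V_1(x)-V_1^*(x)\bigr]\le SH\bar R/T. \tag{18}$$

To see this, let $Q_h(x,a)$ be the expected loss of action $a$ followed by the stored POVMs, and put $g_h(x)=V_h(x)-\min_aQ_h(x,a)\ge0$. By orthogonality, a single POVM selects a minimising action in every cell. The regret bound and linearity in the policy therefore give $\mathbb E\sum_xg_h(x)\le S\bar R/T$. Moreover, $\delta_h=\max_x[V_h(x)-V_h^*(x)]$ obeys

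$$\delta_h\le\delta_{h+1}+\max_xg_h(x),\qquad\delta_{H+1}=0.$$

Summing over $h$ proves (18).

An expected error $\epsilon$, uniformly over all starting cells, thus requires $O(S^2H^3dA/\epsilon^2)$ episodes for the informed agent and $\tilde O(S^2H^3d^3A/\epsilon^2)$ for the blind one.

## VI. Speed limits

The following bounds hold for any agent, whatever its update rule.

**Theorem 3.** *(a) Let $T\ge DA$. For every informed agent there is an environment with*

$$R_T\ge\tfrac1{30}\sqrt{DAT}. \tag{19}$$

*For $T\ge N$ there is also one with $R_T\ge\frac1{20}\sqrt{NT}$.*

*(b) Let $T\ge4^HD^5$ and $1\le n\le\infty$. For every blind agent with glow time $n$ there is a static environment with*

$$R_T\ge\frac1{200}\sqrt{\frac{D^3T}{f}},\qquad f=\min(\sqrt n,D). \tag{20}$$

For $H=1$, Eqs. (13) and (19) agree up to a constant in all of $d$, $A$ and $T$. Part (a) also shows that exponential dependence on $H$ is unavoidable for general episodic tasks.

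To compare (20) with (15), use blocks of length $n'=\min(n,D^2)$. Then $v_{n'}\le5\sqrt N D^2/f$. For $T\ge D^5$ we have $D^4\ln T=O(T)$, so the additive terms in (15) can be absorbed. For fixed $A$ and $H$ this gives

$$R_T=O\bigl(\sqrt{D^3T\ln T/f}\bigr),$$

which establishes the table in Sec. I B.

Coherent glow therefore lowers the worst-case regret by a factor of order at least $\sqrt{D/\ln T}$ relative to every blind agent that retains only classical data between episodes. Glow times beyond $D^2$ can gain at most a further factor $O(\sqrt{\ln T})$.

## VII. Summary and outlook

We have given an update rule under which a measurement-based quantum agent approaches the performance of the best memory setting in arbitrary decision games and fixed-length episodic tasks. With a known encoding, it learns a decision game as fast as a classical table of the same input dimension, up to a constant. With an unknown encoding, the post-measurement state supplies the eligibility trace, and its coherence time determines the optimal regret.

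Several gaps remain. For blind agents we have not determined the optimal dependence on the number of actions, nor whether the factor $\sqrt{\ln T}$ is needed. The gain from coherent glow is proved only for static environments, and the polynomial bound for grid worlds uses random starts. We have also assumed a noiseless, fully controllable memory and have not optimised its gate count.

## Appendix A: A single update

The set $\mathcal P$ is the intersection of the positive cone with an affine space, and it contains the positive definite point $M^{(1)}$. At a singular policy, $\Phi_1$ is infinite and $\Phi_{1/2}$ has derivative $-\infty$ in the direction of $M^{(1)}$. The minimiser in (7) is therefore unique and positive definite. It depends continuously on $M$ and $\hat L$. By induction, finitely many updates stay in a compact set of positive definite policies, so all expectations below exist.

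Stationarity gives $\langle\alpha\hat L+\nabla\Phi_q(M')-\nabla\Phi_q(M),U-M'\rangle=0$ for $U\in\mathcal P$. This yields (8) and, whenever $\Phi_q(U)$ is finite,

$$\alpha\langle\hat L,M'-U\rangle=\Delta(U,M)-\Delta(U,M')-\Delta(M',M). \tag{A1}$$

Define, with the supremum over all positive definite families $P$,

$$\Gamma_M(G)=\sup_P\bigl\{\langle G,M-P\rangle-\Delta(P,M)\bigr\}. \tag{A2}$$

Adding $\alpha\langle\hat L,M-M'\rangle$ to (A1) gives

$$\alpha\langle\hat L,M-U\rangle\le\Delta(U,M)-\Delta(U,M')+\Gamma_M(\alpha\hat L). \tag{A3}$$

The supremum (A2) separates over $a$, so we drop this index in the next two derivations.

### 1. Square-root potential

If all $G_a\ge0$, then

$$\Gamma_M(G)\le\sum_a\operatorname{Tr}(M_aG_a)\operatorname{Tr}(K_aG_a). \tag{A4}$$

Put $C=K^{-1}+G$. The expression maximised in (A2) equals

$$\operatorname{Tr}GM-\operatorname{Tr}K+\operatorname{Tr}(2\sqrt P-CP).$$

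The last term is at most $\operatorname{Tr}C^{-1}$, because $\operatorname{Tr}[(\sqrt P-C^{-1})C(\sqrt P-C^{-1})]\ge0$. The resolvent identity and $C^{-1}\le K$ give

$$C^{-1}=K-KGK+KGC^{-1}GK\le K-KGK+KGKGK.$$

The supremum is thus at most

$$\operatorname{Tr}(MGKG)=\operatorname{Tr}\bigl[(\sqrt GM\sqrt G)(\sqrt GK\sqrt G)\bigr].$$

The trace of a product of two positive matrices is at most the product of their traces, which proves (A4).

### 2. Logarithmic potential

If all $X_a=K_aG_aK_a\ge-I/2$, then

$$\Gamma_M(G)\le\sum_a\|X_a\|_2^2. \tag{A5}$$

If all $X_a\ge0$, the right side may be halved.

Put $Q=K^{-1}PK^{-1}$. The expression maximised in (A2) equals

$$\operatorname{Tr}X(I-Q)-\operatorname{Tr}(Q-I-\ln Q).$$

Its maximum is $\operatorname{Tr}[X-\ln(I+X)]$, attained at $Q=(I+X)^{-1}$. It remains to use $x-\ln(1+x)\le x^2$ for $x\ge-1/2$, and $x-\ln(1+x)\le x^2/2$ for $x\ge0$.

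### 3. Initial divergence

By (1), $\sum_a\operatorname{Tr}U_a=D$ on $\mathcal P$. Hence $\Delta(U,M^{(1)})=\Phi_q(U)-\Phi_q(M^{(1)})$.

For $q=1$ we replace $U$ with $\tilde U=(1-1/T)U+M^{(1)}/T$. This raises its total loss over $T$ episodes by at most 1 and ensures $\tilde U_a\ge M_a^{(1)}/T$. We obtain

$$\Delta(U,M^{(1)})\le2D\sqrt N\quad(q=\tfrac12),\qquad\Delta(\tilde U,M^{(1)})\le ND\ln T\quad(q=1). \tag{A6}$$

## Appendix B: Upper bounds

### 1. Proof of Theorem 1

Condition on the past and on the current table. By (9), (A4) and $\operatorname{Tr}K_a\rho_a\le\sqrt{p(a)}$,

$$\mathbb E\,\Gamma_M(\alpha\hat L)\le\alpha^2\sum_a\operatorname{Tr}K_a\rho_a\le\alpha^2\sum_a\sqrt{p(a)}\le\alpha^2\sqrt N.$$

Sum (A3) over the episodes and use $\mathbb E\hat L=L$ and (A6). This gives

$$R_T\le2D\sqrt N/\alpha+\alpha\sqrt N\,T.$$

The stated value of $\alpha$ yields (13).

### 2. Proof of Theorem 2(a) and Eq. (17)

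For (11), the only non-zero matrix $K_a\hat L_aK_a$ has the eigenvalue $\ell D$ once and the eigenvalue $-\ell$ with multiplicity $D-1$. For $\alpha\le1/2$, Eqs. (A3), (A5) and (A6) give

$$R_T\le\frac{ND\ln T}{\alpha}+\alpha D(D+1)\,\mathbb E\sum_t\ell_t+1. \tag{B1}$$

Take $\alpha=\sqrt{N\ln T/[(D+1)T]}$. If $\alpha\le1/2$, then (14) follows from $\ell_t\le1$. Otherwise the right side of (14) exceeds $T$, and the bound is trivial.

If some policy always has zero loss, then $R_T=\mathbb E\sum_t\ell_t$. The choice $\alpha=1/[2D(D+1)]$ in (B1) gives the second bound in (17).

For the first bound, use (9) with $q=1$ and $\alpha=1$. Now $K_a\hat L_aK_a=\ell\sigma_a\ge0$, so $\Gamma_M(\hat L)\le\ell/2$. Hence $R_T\le ND\ln T+1+R_T/2$.

### 3. Proof of Theorem 2(b)

We use the following result of Pelecanos, Spilecki, Tang and Wright [7, Sec. 1.2]. For every $m\ge1$ there is a measurement on $m$ copies of an unknown state $\sigma$ on $\mathbb C^D$ whose output obeys $\mathbb E\hat\sigma=\sigma$ and

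$$\mathbb E\,\hat\sigma\otimes\hat\sigma=\frac{m-1}m\sigma\otimes\sigma+\frac1m(\sigma\otimes I+I\otimes\sigma)\mathsf S+\frac{\mathbb Ek}{m^2}\mathsf S-\Omega.$$

Here $\mathsf S$ is the swap, and $\Omega$ is a non-negative combination of terms $X\otimes X$ with $X$ Hermitian. The integer $k\le m$ is the number of rows of the measured Young diagram, and $\mathbb Ek\le2\sqrt m$. By construction, $m\hat\sigma=(Dk+m)\omega-kI$ for a density matrix $\omega$.

Multiplying the second moment by $\mathsf S$ and taking the trace, we obtain

$$\mathbb E\|m\hat\sigma-m\sigma\|_2^2\le2Dm+2D^2\sqrt m,\qquad m\hat\sigma\ge-mI. \tag{B2}$$

Consider one complete block, conditioned on the past. Let $\bar L=\mathbb EL$ and $Y_a=K_a\bar L_aK_a$. Each episode independently leaves a quantum trace labelled $a$ with probability $\operatorname{Tr}Y_a$. Averaged over the hidden table, its state is $\bar\sigma_a=Y_a/\operatorname{Tr}Y_a$. Labels of probability zero can be ignored.

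Given all labels, the traces labelled $a$ are thus in the state $\bar\sigma_a^{\otimes m_a}$. It follows that $\xi=\hat L-n\bar L$ has mean zero. Moreover,

$$K_a\xi_aK_a=m_a(\hat\sigma_a-\bar\sigma_a)+(m_a-\mathbb Em_a)\bar\sigma_a,$$

and the two terms are uncorrelated. We have $\sum_am_a\le n$, $\sum_a\sqrt{m_a}\le\min(n,\sqrt{nN})$ and $\sum_a\operatorname{Var}m_a\le n$. With (B2) and $Y_a\le I$, this gives

$$\mathbb E\sum_a\|K_a\xi_aK_a\|_2^2\le nv_n,\qquad K_a\xi_aK_a=m_a\hat\sigma_a-nY_a\ge-2nI. \tag{B3}$$

As in minibatch optimisation [24], we evaluate the policy *after* the update, so that only the fluctuation $\xi$ enters. From (A1) and (A2),

$$\alpha n\langle\bar L,M'-\tilde U\rangle\le\Delta(\tilde U,M)-\Delta(\tilde U,M')+\alpha\langle\xi,\tilde U-M\rangle+\Gamma_M(\alpha\xi).$$

The third term has mean zero. For $\alpha\le1/(4n)$, the last has mean at most $\alpha^2nv_n$, by (A5) and (B3).

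Choose $U$ to minimise $\langle\bar L,U\rangle$. Every episode then has non-negative expected regret, so we may count the last block as complete. The first block contributes at most $n$. The others are covered by summing the preceding inequality over $\lceil T/n\rceil-1\le T/n$ updates. Hence

$$R_T\le\frac{ND\ln T}\alpha+\alpha v_nT+n+1.$$

The choice $\alpha=\min\bigl\{1/(4n),\sqrt{ND\ln T/(v_nT)}\bigr\}$ gives (15).

## Appendix C: Lower bounds

### 1. Proof of Theorem 3(a)

For $k\ge2$ arms and $m\ge k$ rounds, there is a distribution of reward sequences on which every classical algorithm has expected regret at least $\sqrt{km}/20$ [13, Theorem 5.1].

Present each of the $D$ strings of computational basis states for $\lfloor T/D\rfloor$ episodes, and assign zero loss to any remaining episodes. Attach an independent bandit instance to each string, with the last action as the arm. An agent receiving these inputs is a randomised classical algorithm, and $\mathcal P$ contains the policy that plays the best arm for every string. Some realisation of the rewards therefore gives

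$$R_T\ge\frac D{20}\sqrt{A\lfloor T/D\rfloor}\ge\frac1{30}\sqrt{DAT}.$$

For the second claim, keep the percepts constant and regard the $N$ action strings as arms.

### 2. A family of environments for Theorem 3(b)

Let $Z$ be Hermitian on $\mathbb C^D$ with $\|Z\|\le(2d)^{-H}$. In each episode, draw independent Haar-random pure states $\psi_1,\dots,\psi_H$, written as projectors, as the percepts. Then draw a label $y=\pm1$ with conditional mean

$$\operatorname{Tr}\Bigl[Z\bigotimes_{h=1}^H\bigl((d+1)\psi_h-I\bigr)\Bigr].$$

This lies in $[-1,1]$, since each factor has trace norm $2d-1$. Put $u=+1$ if the last action is 1, and $u=-1$ otherwise. The loss is $(1-uy)/2$.

Applying (10) in dimension $d$ to each factor shows that the label and the percepts have the joint state

$$\tau_Z=\frac{I+\sigma_z\otimes Z}{2D}.$$

A blind agent can be simulated from copies of $\tau_Z$. Its state before episode $t$ is the image, under a channel independent of $Z$, of a state $\varrho_Z$ that we choose as follows.

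- If $n>D^2$, take $\varrho_Z=\tau_Z^{\otimes(t-1)}$.
- If $n\le D^2$, take $\varrho_Z=P_Z\otimes\tau_Z^{\otimes m}$. Here $P_Z$ is the distribution of the full classical record of the completed blocks, and $m<n$ counts the earlier episodes of the current block.

For continuous records, sums over outcomes below are integrals.

The sign $u$ is obtained by measuring $\varrho_Z$ together with the new percepts. Let $\mathcal O$ be the difference of the two POVM elements, and put $O_Z=\operatorname{Tr}_1[\mathcal O(\varrho_Z\otimes I)]$. Both operators have norm at most 1, and $\mathbb E\,uy=\operatorname{Tr}(O_ZZ)/D$.

The set $\mathcal P$ contains the policy that stores the percepts and measures the sign of $Z$ in the last cycle. The regret of episode $t$ against it is

$$r_t(Z)=\frac{\|Z\|_1-\operatorname{Tr}O_ZZ}{2D}. \tag{C1}$$

### 3. Information available to the agent

Let $E_1,\dots,E_{D^2}$ be an orthonormal basis of Hermitian matrices, so that $\sum_kE_k^2=DI$. Let $\partial_k$ be the derivative with respect to $Z$ along $E_k$. Define the positive semidefinite Fisher matrix

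$$\mathcal I_{kl}=\operatorname{Tr}\bigl[(\partial_k\varrho_Z)\varrho_Z^{-1}(\partial_l\varrho_Z)\bigr].$$

The inverse is taken on the support, which does not depend on $Z$ because $\tau_Z$ is positive definite. We claim that

$$\operatorname{Tr}\mathcal I\le25\,Tf. \tag{C2}$$

The matrix $\mathcal I$ is additive over tensor factors. Since $\|Z\|\le1/2$, one copy of $\tau_Z$ contributes

$$\tfrac12\sum_{y=\pm1}\operatorname{Tr}(I+yZ)^{-1}\le2D$$

to its trace. This proves (C2) for $n>D^2$.

Now let $n\le D^2$. Given the earlier record, a completed block performs a POVM on $j\le n$ copies of $\tau=\tau_Z$. For an element $F$ with probability $P=\operatorname{Tr}F\tau^{\otimes j}$, define the state

$$\phi=(\sqrt\tau)^{\otimes j}F(\sqrt\tau)^{\otimes j}/P.$$

Its average over outcomes is $\tau^{\otimes j}$. Let $X$ be the sum of its $j$ single-copy marginals, and put $G=(2D\tau)^{-1/2}$, so that $\|G\|^2\le2$. Then

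$$\partial_k\ln P=\operatorname{Tr}\bigl[GXG\,(\sigma_z\otimes E_k)\bigr].$$

The matrices $\sigma_z\otimes E_k/\sqrt2$ are orthonormal, and $X\ge0$ has trace $j$. Therefore

$$\sum_k(\partial_k\ln P)^2\le2\|GXG\|_2^2\le8\|X\|_2^2\le8j\|X\|. \tag{C3}$$

We have $\|X\|=\max_v\operatorname{Tr}\phi\,\mathcal N_v$, where $\mathcal N_v=\sum_{i=1}^j|v\rangle\langle v|_i$ counts the copies in the unit vector $v$. Let $\Pi_\lambda$ be the Schur–Weyl projectors. The operator $\mathcal N_v$ commutes with them, and its largest eigenvalue in the sector $\lambda$ is the first row length $\lambda_1$. Thus

$$\|X\|\le\sum_\lambda\lambda_1\operatorname{Tr}\phi\,\Pi_\lambda.$$

O'Donnell and Wright [25, Theorem 1.4] prove for every state $\tau$ that

$$\sum_\lambda\lambda_1\operatorname{Tr}(\tau^{\otimes j}\Pi_\lambda)\le j\|\tau\|+2\sqrt j.$$

Here $\|\tau\|\le1/D$ and $j\le D^2$, so the right side is at most $3\sqrt j$. The mean of (C3) is therefore at most $24j\sqrt n$, for every POVM.

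The scores $\partial_k\ln P$ of successive blocks have conditional mean zero, so their second moments add even when the POVMs are chosen adaptively. Including the current block, we find

$$\operatorname{Tr}\mathcal I\le24T\sqrt n+2Dn\le25T\sqrt n,$$

because $\sqrt n\le D$ and $T\ge2D^2$. This proves (C2).

### 4. Averaging over environments

Let $W=D^{-1/2}\sum_kw_kE_k$, with independent standard Gaussians $w_k$. This is the Gaussian unitary ensemble, with $\mathbb E\operatorname{Tr}W^2=D$ and $\mathbb E\operatorname{Tr}W^4=2D+1/D\le3D$. Hölder's inequality gives $\mathbb E\|W\|_1\ge D/\sqrt3$.

Let $\bar W$ be $W$ with its eigenvalues clipped to $[-2,2]$. Since $\max(|x|-2,0)\le x^4/75$, we have $\mathbb E\|W-\bar W\|_1\le0.04D$. Choose

$$Z=\varepsilon\bar W,\qquad\varepsilon=\frac1{20}\sqrt{\frac{D^3}{Tf}}.$$

The assumption $T\ge4^HD^5$ ensures $\|Z\|\le(2d)^{-H}$. Replacing $\bar W$ with $W$ in both terms of (C1) gives

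$$\mathbb E\,r_t\ge\frac\varepsilon{2D}\,\mathbb E\bigl[\|W\|_1-2\|W-\bar W\|_1-\operatorname{Tr}O_ZW\bigr]\ge\frac\varepsilon{2D}\bigl[0.49D-\mathbb E\operatorname{Tr}O_ZW\bigr]. \tag{C4}$$

Clipping is the Hilbert–Schmidt projection onto a convex set. It is therefore 1-Lipschitz, and its Jacobian $J$ in the basis $E_k$ exists almost everywhere, with $\|J\|\le1$. Put $E_k'=\sum_lJ_{kl}E_l$. Gaussian integration by parts gives

$$\mathbb E\operatorname{Tr}O_ZW=\frac\varepsilon D\,\mathbb E\operatorname{Tr}\Bigl[\mathcal O\sum_k\partial_k\varrho_Z\otimes E_k'\Bigr].$$

By $\|\mathcal O\|\le1$ and the Cauchy–Schwarz inequality, the trace on the right is at most

$$\bigl\|\varrho_Z^{1/2}\otimes I\bigr\|_2\,\Bigl\|\sum_k\varrho_Z^{-1/2}\partial_k\varrho_Z\otimes E_k'\Bigr\|_2=\sqrt{D\operatorname{Tr}(\mathcal IJJ^{\mathsf T})}\le\sqrt{D\operatorname{Tr}\mathcal I}.$$

With (C2), we conclude that

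$$\mathbb E\operatorname{Tr}O_ZW\le5\varepsilon\sqrt{Tf/D}=D/4.$$

Equation (C4) now gives $\mathbb E\,r_t\ge0.12\,\varepsilon$ for every $t\le T$. Hence some fixed $Z$ has

$$R_T\ge0.12\,\varepsilon T=0.006\sqrt{D^3T/f},$$

which proves (20).
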